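\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Com}{\mathbb C}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hi}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Optimal times on the $q$-Araki-Woods algebras]
{Optimal times for contractivity and boundedness on the $q$-Araki-Woods algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
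Lee and Ricard showed that the $q$-Ornstein-Uhlenbeck semigroup on a
$q$-Araki-Woods algebra with bounded generator is hypercontractive from $L^p$
to $L^2$, and they left the optimal time open. We compute the optimal time from
$L^p$ to $L^r$, $1<p\le 2\le r<\infty$, for their one-sided embedding and for
all the other Kosaki embeddings. The symmetric case is a recent theorem of Wu.
For $|q|<1$ and all $1\le p<r\le\infty$ we also find the time at which the
semigroup becomes bounded.
\end{abstract}

\maketitle

\section{Introduction}

By Nelson's theorem \cite{Ne}, the classical Ornstein-Uhlenbeck semigroup is a
contraction from $L^p$ to $L^r$, $1<p<r<\infty$, when
$e^{-2t}\le\frac{p-1}{r-1}$, and it is unbounded otherwise. Carlen and Lieb
\cite{CL} found the same time of contractivity for fermions, and Biane
\cite{Bi} for all $q$-gaussians.

The non-tracial counterparts of the $q$-gaussian algebras are the
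$q$-Araki-Woods algebras $\Gamma_q(H_\Real,(U_t))$, $U_t=A^{it}$
(\cite{Sh,Hi}). For these one has to say how the algebra sits inside $L^p$. If
$D$ is the density of the vacuum state, Kosaki's embeddings \cite{Ko} give the
norms
$$\norm{x}_{p,\theta}=\big\|D^{\frac\theta p}xD^{\frac{1-\theta}p}\big\|_p,
\qquad 0\le\theta\le1 .$$
We write $\norm{P^q_t}_{p\to r,\theta}$ for the norm of the
$q$-Ornstein-Uhlenbeck semigroup from $\norm{\cdot}_{p,\theta}$ to
$\norm{\cdot}_{r,\theta}$. When $p\neq r$ it depends on $\theta$. Lee and
Ricard \cite{LR} studied the map
$xD^{1/p}\mapsto P^q_t(x)D^{1/2}$, that is, $\theta=0$.

\begin{thm}[Lee and Ricard, 2011]\label{thm-LR}
Let $-1\le q<1$ and $1<p<2$. There is a universal constant $C>0$ such that
$$\norm{P^q_t}_{p\to2,0}\le1\quad\text{if}\quad
e^{-2t}\le C\norm{A}^{1-\frac2p}(p-1).$$
For unbounded $A$ this norm is infinite.
\end{thm}

They left the optimal time open. Wu \cite{Wu} recently answered the analogous
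question for $\theta=\frac12$. Put $\beta=\log\norm A$, let $p'$ be the
exponent conjugate to $p$, and set
$$B_p(u)=\frac{\sinh\frac u{2p'}}{\sinh\frac u{2p}},\qquad
C_p(u)=\frac{\cosh\frac u{2p'}}{\cosh\frac u{2p}} .$$
Throughout the paper, quotients of the form $0/0$ are defined by continuity.

\begin{thm}[Wu, 2026]\label{thm-Wu}
Let $|q|<1$, $\beta<\infty$ and $1<p\le2\le r<\infty$. Then
$\norm{P^q_t}_{p\to r,\frac12}\le1$ if and only if
$e^{-2t}\le B_p(\beta)/B_r(\beta)$.
\end{thm}

Our first result gives the optimal time for the map of Lee and Ricard, which
differs from Wu's, and for all the other embeddings.

\begin{thm}\label{thm-contr}
Let $-1\le q<1$, $\beta<\infty$ and $1<p\le2\le r<\infty$. Then
\begin{equation}\label{eq-one-sided}
\norm{P^q_t}_{p\to r,0}\le1\quad\text{if and only if}\quad
e^{-2t}\le\frac{\sinh(\beta/p')\,\sinh(\beta/r)}{\sinh(\beta/p)\,\sinh(\beta/r')}.
\end{equation}
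More generally, let $0\le\theta\le1$ and
$\omega=(\frac12-\theta)(\frac1p-\frac1r)$. Then
$\norm{P^q_t}_{p\to r,\theta}\le1$ if and only if
\begin{equation}\label{eq-all-theta}
e^{t}\ge\norm{\begin{bmatrix}
\sqrt{B_r/B_p}\,\cosh\omega\beta&\sqrt{B_r/C_p}\,\sinh\omega\beta\\[2pt]
\sqrt{C_r/B_p}\,\sinh\omega\beta&\sqrt{C_r/C_p}\,\cosh\omega\beta
\end{bmatrix}},
\end{equation}
where $B_p,B_r,C_p,C_r$ are evaluated at $\beta$ and the norm is the operator
norm.
\end{thm}

Our second result turns the last assertion of Theorem \ref{thm-LR} into an
exact threshold, for all exponents.

\begin{thm}\label{thm-bdd}
Let $|q|<1$, $1\le p<r\le\infty$, $0\le\theta\le1$ and
$$t_0=\max(\theta,1-\theta)\Big(\frac1p-\frac1r\Big)\log\norm A\in[0,\infty].$$
Then $\norm{P^q_t}_{p\to r,\theta}$ is finite for $t>t_0$ and infinite for
$t<t_0$. It is finite at $t=t_0$ if $1<\norm A<\infty$ and
$1<p\le2\le r<\infty$.
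\end{thm}

In particular, let $|q|<1$, $1<\norm A<\infty$ and $1<p<2$. The map of Theorem
\ref{thm-LR} is
\begin{align*}
\text{bounded}\quad&\Longleftrightarrow\quad e^{-2t}\le\norm A^{1-\frac2p},\\
\text{contractive}\quad&\Longleftrightarrow\quad
e^{-2t}\le\norm A^{1-\frac2p}\,\frac{1-\norm A^{-2/p'}}{1-\norm A^{-2/p}}.
\end{align*}
The last fraction lies between $p-1$ and $1$, and it tends to these values as
$\norm A\to1$ and $\norm A\to\infty$, respectively. So the best constant in
Theorem \ref{thm-LR} is $C=1$, and the factor $p-1$ disappears for large
$\norm A$ (see Remark \ref{rem-LR}).

Two questions are not settled here when $p$ and $r$ lie strictly on the same
side of $2$. We prove that \eqref{eq-all-theta} is necessary, but not that it
is sufficient; for $\theta=\frac12$ sufficiency is conjectured in \cite{Wu}. We
also do not decide boundedness at $t=t_0$.

Like \cite{Bi,LR,Wu}, we prove contractivity in a baby Fock model and then apply
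Speicher's central limit theorem \cite{Sp}. Wu reduces to positive elements and
uses King's inequality \cite{Ki} for positive block matrices. This is not
possible for $\theta\ne\frac12$, where the map between the $L^p$ spaces does not
preserve self-adjointness. We use instead a sharp second order inequality for
arbitrary $2\times2$ block matrices. It refines the estimate behind the optimal
convexity inequality of \cite{BCL}, and it is an infinitesimal form of the norm
compression inequality proposed by Audenaert \cite{Au}, who proved the latter
for exponents at least $4$. We apply it to a maximizer rotated into a copy of
one of the variables. The idea of doubling and rotating a maximizer comes from
Lieb \cite{Li}.

Theorem \ref{thm-bdd} builds on Bo\.zejko's proof of ultracontractivity in the
tracial case \cite{Bo}. Non-tracial $L^2\to L^\infty$ estimates appear in
\cite{Hi,BM}, and Youn \cite{Yo} found the optimal time of ultracontractivity
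for non-Kac free orthogonal quantum groups. Estimates made degree by degree do
not reach $t=t_0$, where we use an almost orthogonality coming from the modular
operator.

In section \ref{sec-AW} we restate Theorem \ref{thm-contr} as a criterion for
second quantizations of functions of $A$. Sufficiency is proved for the baby
Fock model in section \ref{sec-baby} and carried to the limit in section
\ref{sec-CLT}. Necessity is proved in section \ref{sec-1dim}, and Theorem
\ref{thm-bdd} in section \ref{sec-bdd}.

\section{$q$-Araki-Woods algebras and second quantization}\label{sec-AW}

We refer to \cite{BKS,Sh,Hi} for the facts recalled here. Let $H_\Real\neq0$ be
a separable real Hilbert space with an orthogonal group $U_t=A^{it}$. Unless
stated otherwise, $A$ is bounded. Let $\Hi$ be the complexification $H_\Com$
with the inner product $\la\frac{2A}{1+A}\cdot,\cdot\ra$. Let
$\bigoplus_{n\ge0}\Hi^{\otimes_qn}$ be the $q$-Fock space, with vacuum $\Om$,
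number operator $N$ and creation operators $\ell(h)$. The operators
$\ell(h)+\ell(h)^*$, $h\in H_\Real$, generate
$\Gamma_q=\Gamma_q(H_\Real,(U_t))$, and $\Om$ defines a faithful normal state
$\tau_q$.

For an algebraic tensor $\xi$, the Wick product $W(\xi)\in\Gamma_q$ is
determined by $W(\xi)\Om=\xi$. The element $W(h_1\otimes\cdots\otimes h_n)$
equals $W(h_1)\cdots W(h_n)$ plus a combination of shorter products, whose
coefficients are polynomials in the numbers $\tau_q(W(h_i)W(h_j))$. The Wick
products form a $*$-algebra $\W$. It is dense for every
$\norm\cdot_{p,\theta}$, $p<\infty$, so we compute norms of maps on $\W$. The
semigroup is given by $P^q_tW(\xi)=W(e^{-tN}\xi)$.

The modular operator $\Delta$ acts on $\Hi^{\otimes_qn}$ as
$(A^{-1})^{\otimes n}$. Put $Z=\log\Delta$. Then $\abs Z\le\beta N$, and
\begin{equation}\label{eq-modular}
D^sW(\xi)=W(e^{sZ}\xi)D^s,\qquad s\ge0,
\end{equation}
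in Haagerup's $L^p$ spaces. The spectrum $\Sigma$ of $Z|_\Hi$ is a symmetric
subset of $[-\beta,\beta]$ containing $\pm\beta$.

For fixed $\theta$ the norms $\norm\cdot_{p,\theta}$ form a complex
interpolation scale \cite{Ko}. We abbreviate
$\norm x_{(p)}=\norm x_{p,\frac12}$. The norms $\norm\cdot_{(p)}$ and
$\norm\cdot_{(p')}$ are dual for the inner product
$(x|y)=\tr(D^{1/2}x^*D^{1/2}y)$.

For a continuous function $\phi:\Real\to(0,\infty)$ we define $\Gamma(\phi)$ on
$\W$ by $\Gamma(\phi)1=1$ and
$$\Gamma(\phi)W(h_1\otimes\cdots\otimes h_n)
=W(\phi(Z)h_1\otimes\cdots\otimes\phi(Z)h_n).$$
This map is symmetric for $(\cdot|\cdot)$. By \eqref{eq-modular},
$\norm{W(\xi)}_{p,\theta}=\|W(e^{(\theta-\frac12)Z/p}\xi)\|_{(p)}$, and hence
\begin{equation}\label{eq-reduction}
\norm{P^q_t}_{p\to r,\theta}=\norm{\Gamma(\phi)}_{(p)\to(r)},\qquad
\phi(u)=e^{-t+\omega u},\quad\omega=\Big(\frac12-\theta\Big)\Big(\frac1p-\frac1r\Big).
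\end{equation}

We will use the matrices
$$T_\phi(u)=\begin{bmatrix}\phi(u)&0\\0&\phi(-u)\end{bmatrix},\qquad
Q_p(u)=\frac1{\sinh\frac up}
\begin{bmatrix}\sinh\frac u2&\sinh(\frac u2-\frac up)\\[2pt]
\sinh(\frac u2-\frac up)&\sinh\frac u2\end{bmatrix}.$$
The matrix $Q_p(u)$ is even in $u$. It has the eigenvectors $(1,1)$ and
$(1,-1)$, with eigenvalues $B_p(u)$ and $C_p(u)$. Thus $Q_2=1$,
$Q_{p'}=Q_p^{-1}$ and $\det Q_p(u)=\sinh(u/p')/\sinh(u/p)$. Its off-diagonal
entries have the sign of $p-2$. Theorem \ref{thm-contr} will follow from the
next criterion.

\begin{thm}\label{thm-mult}
Let $-1\le q<1$ and $1<p\le r<\infty$. If
$\norm{\Gamma(\phi)}_{(p)\to(r)}\le1$, then
\begin{equation}\label{eq-criterion}
T_\phi(u)\,Q_r(u)\,T_\phi(u)\le Q_p(u)\qquad\text{for all }u\in\Sigma .
\end{equation}
The converse holds if $p\le2\le r$.
\end{thm}

\section{Twisted baby Fock and contractivity of multipliers}\label{sec-baby}

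\subsection{The baby Fock model}

We use Nou's model \cite{N06} as presented in \cite[Section 3.1]{LR}. Fix
$\mu_1,\dots,\mu_n\ge1$ and signs $\eps(i,j)=\eps(j,i)$ with $\eps(i,i)=-1$.
Put
$$u_i=4\log\mu_i,\qquad \nu_i=(\mu_i^2+\mu_i^{-2})^{\frac12},\qquad
\lambda_i=(1+\mu_i^4)^{-1}.$$
The algebra $\Gamma_{\la1,\dots,n\ra}\cong\mathbb M_{2^n}$ is generated by
$\gamma_1,\dots,\gamma_n$, with the relations
\begin{gather*}
\gamma_i^2=0,\qquad\gamma_i^*\gamma_i+\gamma_i\gamma_i^*=\nu_i^2,\\
\gamma_i\gamma_j=\eps(i,j)\gamma_j\gamma_i,\qquad
\gamma_i^*\gamma_j=\eps(i,j)\gamma_j\gamma_i^*\qquad(i\ne j).
\end{gather*}
The $e_i=\nu_i^{-2}\gamma_i^*\gamma_i$ are commuting projections. With respect
to the usual trace, the vacuum state has the density
$$D=\prod_i\big(\lambda_ie_i+(1-\lambda_i)(1-e_i)\big)
=\mathrm{const}\cdot\exp\Big(-\sum_iu_ie_i\Big).$$
We define $\norm\cdot_{(p)}$ and $(\cdot|\cdot)$ as before.

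Let $y_i=\gamma_i^*\gamma_i-\mu_i^{-2}$. The words $w_1\cdots w_n$ with
$w_i\in\{1,\gamma_i,\gamma_i^*,y_i\}$ form an orthonormal basis for
$(\cdot|\cdot)$. The operator $N_i$ multiplies such a word by $0,1,1$ or $2$
according to the letter $w_i$. The degree of a word is its eigenvalue for
$\sum_iN_i$, and $P^\eps_t=\exp(-t\sum_iN_i)$. Given $z_{\pm1},\dots,z_{\pm n}>0$,
let $M$ be the map that multiplies each letter $w_i$ of a word by
$1,z_i,z_{-i}$ or $z_iz_{-i}$, respectively. We set $T_i=\diag(z_i,z_{-i})$.

For a fixed $i$, each $x$ has a unique decomposition
\begin{equation}\label{eq-decomp}
x=a+\gamma_ib+\gamma_i^*c+y_id
\end{equation}
with $a,b,c,d$ in the algebra generated by the $\gamma_j$, $j\neq i$. Put
$\partial_ix=b-\gamma_i^*d$ and $\partial_{-i}x=c+\gamma_id$. It follows from
the definitions that
\begin{equation}\label{eq-partial}
\partial_{\pm i}M=z_{\pm i}M\partial_{\pm i},\qquad
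\norm{\partial_ix}_{(2)}^2+\norm{\partial_{-i}x}_{(2)}^2=(x|N_ix).
\end{equation}

\subsection{Main estimates}

The goal of this subsection is the following result.

\begin{thm}\label{thm-eps}
Let $2\le r<\infty$. If $T_iQ_r(u_i)T_i\le1$ for all $i$, then
$\norm M_{(2)\to(r)}\le1$.
\end{thm}

The case $r=2$ is clear, so we fix $r>2$ and put $\kappa=1-\frac2r\in(0,1)$. We
need four lemmas. In them $\norm\cdot_r$ is the Schatten norm.

\begin{lem}\label{lem-interp}
For any matrix $Y=(Y_{ij})$ and any $x_i,y_j\ge0$ we have
$$\sum_{i,j}(x_i+y_j)^\kappa\abs{Y_{ij}}^2
\le\Big(\sum_ix_i+\sum_jy_j\Big)^\kappa\norm Y_r^2 .$$
\end{lem}

\begin{proof}
For $(r,\kappa)=(2,0)$ this is an equality. For $(r,\kappa)=(\infty,1)$ it holds
because each row and each column of $Y$ has length at most $\norm Y_\infty$.
Complex interpolation of Schatten classes and of weighted $\ell^2$ spaces gives
the general case.
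\end{proof}

For $x,y>0$ let $\Q(x,y)=(xy)^{\kappa/2}Q_r(\log\frac xy)$. In terms of
$s=x^{1/r}$ and $t=y^{1/r}$, its diagonal and off-diagonal entries are
\begin{equation}\label{eq-entries}
\alpha(x,y)=\frac{s^r-t^r}{s^2-t^2}=\frac{x-y}{x^{1-\kappa}-y^{1-\kappa}}
\qquad\text{and}\qquad st\,\frac{s^{r-2}-t^{r-2}}{s^2-t^2},
\end{equation}
and its eigenvalues are $\frac{s^{r-1}-t^{r-1}}{s-t}$ and
$\frac{s^{r-1}+t^{r-1}}{s+t}$.

\begin{lem}\label{lem-concave}
Let $E=\diag(E_1,E_2)$ and $x_0,y_0>0$ satisfy $\Q(x_0,y_0)\le E$. Then there
are $c_1,c_2\ge0$ such that $c_1x_0+c_2y_0\le1$ and
$$\Q(x,y)\le(c_1x+c_2y)^\kappa E\qquad\text{for all }x,y>0 .$$
\end{lem}

\begin{proof}
The function $f(x,y)=\|E^{-1/2}\Q(x,y)E^{-1/2}\|^{1/\kappa}$ is positive,
continuous and homogeneous of degree one on $(0,\infty)^2$. It is enough to
show that $K=\{f\ge1\}$ is convex. Indeed, $f$ is then concave, and we take for
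$c_1x+c_2y$ a supporting linear function of $f$ at $(x_0,y_0)$.

Let $m=\min(E_1,E_2)^{1/\kappa}$. Since $\alpha(x,y)>\max(x,y)^\kappa$, the set
$\{f\le1\}$ lies in the square $R=(0,m)^2$. On $R$ we have
$$\frac{s^{r-1}+t^{r-1}}{s+t}\le\max(x,y)^\kappa<\min(E_1,E_2),$$
so $E-\Q$ has a positive eigenvalue. Therefore a point of $R$ belongs to $K$
exactly when $\det(E-\Q)\le0$. Put
$$\Psi(x)=E_1E_2\,x^{1-\kappa}-(E_1+E_2)\,x+x^{1+\kappa}.$$
As $\det\Q=(x^{1+\kappa}-y^{1+\kappa})/(x^{1-\kappa}-y^{1-\kappa})$, we get
$$\det(E-\Q(x,y))=\frac{\Psi(x)-\Psi(y)}{x^{1-\kappa}-y^{1-\kappa}}
=\alpha(x,y)\int_0^1\Psi'\big(\sigma x+(1-\sigma)y\big)\,d\sigma .$$
Now $\Psi'''(x)=\kappa(1-\kappa^2)x^{-2-\kappa}(E_1E_2-x^{2\kappa})\ge0$ on
$(0,m)$. The integral is thus a convex function on $R$, and $K\cap R$ is convex.

Finally, suppose that a segment with endpoints in $K$ contains a point where
$f<1$. This point lies between two points of the segment where $f=1$. Both
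belong to $K\cap R$, which is a contradiction.
\end{proof}

Recall that $X\mapsto\norm X_r^r$ is of class $C^2$ on matrices, since $r>2$.

\begin{lem}\label{lem-hessian}
Let $X_1,X_2,Y_1,Y_2$ be square matrices of the same size with $X_1,X_2\neq0$,
and let $v=(\norm{Y_1}_r,\norm{Y_2}_r)$. Then
$$\frac1r\,\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}
\norm{\begin{bmatrix}X_1&\sigma Y_1\\ \sigma Y_2&X_2\end{bmatrix}}_r^r
\le\big\la\Q\big(\norm{X_1}_r^r,\norm{X_2}_r^r\big)v,v\big\ra .$$
\end{lem}

\begin{proof}
By continuity we may assume that all four matrices are invertible. After
multiplying on both sides by block diagonal unitaries, we may also assume that
$X_1=\diag(s_i)$ and $X_2=\diag(t_j)$ with $s_i,t_j>0$. Write the block matrix
as $X+\sigma Y$. We have to differentiate $\tr H(\sigma)^{r/2}$, where
$H(\sigma)=X^2+\sigma(XY+Y^*X)+\sigma^2Y^*Y$. For $H(0)=\diag(h_k)$ and smooth
$g$, the second derivative of $\tr g(H(\sigma))$ at $0$ is
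$$\tr\big(g'(H(0))H''(0)\big)
+\sum_{k,l}\frac{g'(h_k)-g'(h_l)}{h_k-h_l}\abs{H'(0)_{kl}}^2 .$$
With $b_{ij}=(Y_1)_{ij}$ and $b'_{ij}=\overline{(Y_2)_{ji}}$, the left hand
side in the lemma is therefore
$$\sum_{i,j}\Big(t_j^{r-2}|b_{ij}|^2+s_i^{r-2}|b'_{ij}|^2
+\frac{s_i^{r-2}-t_j^{r-2}}{s_i^2-t_j^2}\,|s_ib_{ij}+t_jb'_{ij}|^2\Big).$$
By \eqref{eq-entries}, the term of index $(i,j)$ is the quadratic form of
$\Q(s_i^r,t_j^r)$ at the vector $(b_{ij},b'_{ij})$.

Let $x_0=\sum_is_i^r$, $y_0=\sum_jt_j^r$ and $\Q_0=\Q(x_0,y_0)$. Let
$E=\diag(E_1,E_2)$ be defined by $Ev=\Q_0v$. Then $E-\Q_0$ is a positive
multiple of
$\left[\begin{smallmatrix}v_2/v_1&-1\\-1&v_1/v_2\end{smallmatrix}\right]$, so
$\Q_0\le E$. By Lemma \ref{lem-concave} and then Lemma \ref{lem-interp}, the sum
is at most
$$\sum_{i,j}(c_1s_i^r+c_2t_j^r)^\kappa\big(E_1|b_{ij}|^2+E_2|b'_{ij}|^2\big)
\le E_1v_1^2+E_2v_2^2=\la\Q_0v,v\ra .\qedhere$$
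\end{proof}

\begin{lem}\label{lem-energy}
Let $0\ne x\in\Gamma_{\la1,\dots,n\ra}$, $1\le i\le n$ and
$v=(\norm{\partial_ix}_{(r)},\norm{\partial_{-i}x}_{(r)})$. Then
$$\frac12\,\frac d{d\sigma}\Big|_{\sigma=0}\norm{x+\sigma N_ix}_{(r)}^2
\le\la Q_r(u_i)v,v\ra .$$
\end{lem}

\begin{proof}
We may assume that $\norm x_{(r)}=1$, and we drop the index $i$ from
$\gamma_i,\mu_i,\nu_i,\lambda_i$. We adjoin a copy $\gamma'$ of $\gamma$ as
follows. Let $w$ be the product of the $1-2e_j$ over all $j$ with
$\eps(i,j)=-1$. It is a self-adjoint unitary that commutes with $D$, and
$w\gamma_j=\eps(i,j)\gamma_jw$ for all $j$. In
$\mathbb M_2\otimes\Gamma_{\la1,\dots,n\ra}$ put
$$\gamma'=\nu\begin{bmatrix}0&0\\w&0\end{bmatrix},\quad
y'=\gamma'^*\gamma'-\mu^{-2}=\begin{bmatrix}\mu^2&0\\0&-\mu^{-2}\end{bmatrix},\quad
D'=\begin{bmatrix}\lambda D&0\\0&(1-\lambda)D\end{bmatrix},$$
and $F(X)=\|D'^{\frac1{2r}}XD'^{\frac1{2r}}\|_r^r$. We identify $x$ with
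$1\otimes x$, so that $F$ extends $\norm\cdot_{(r)}^r$.

The elements $\gamma/\nu$ and $\gamma'/\nu$ satisfy the canonical
anticommutation relations. The skew-adjoint element
$G=\nu^{-2}(\gamma'^*\gamma-\gamma^*\gamma')$ satisfies $[G,\gamma]=\gamma'$ and
$[G,\gamma']=-\gamma$. It commutes with $\gamma_j$ for $j\ne i$ and with
$\gamma^*\gamma+\gamma'^*\gamma'$, hence with $D'$. So
$F(e^{\sigma G}xe^{-\sigma G})$ does not depend on $\sigma$. From
$e^{\sigma G}\gamma e^{-\sigma G}=\gamma\cos\sigma+\gamma'\sin\sigma$ and
\eqref{eq-decomp} we obtain
$$e^{\sigma G}xe^{-\sigma G}
=x+\sigma Y+\sigma^2\big(y'd-\tfrac12N_ix\big)+O(\sigma^3),\qquad
Y=\gamma'\partial_ix+\gamma'^*\partial_{-i}x .$$
Moreover $F'(x)[y'd]=0$, because $\lambda\mu^2=(1-\lambda)\mu^{-2}$ and
$$F(x+\sigma y'd)=\lambda F(x+\sigma\mu^2d)+(1-\lambda)F(x-\sigma\mu^{-2}d).$$
The vanishing of the second order term of $F(e^{\sigma G}xe^{-\sigma G})$ now
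reads
$$F'(x)[N_ix]=F''(x)[Y,Y].$$
The left hand side in the lemma is $\frac1rF'(x)[N_ix]$, so it equals
$\frac1rF''(x)[Y,Y]$.

Write $\hat x=D^{\frac1{2r}}xD^{\frac1{2r}}$ and
$k=\nu(\lambda(1-\lambda))^{\frac1{2r}}$. Then
$$F(x+\sigma Y)=\norm{\begin{bmatrix}
\lambda^{\frac1r}\hat x&\sigma k\,w\,\widehat{\partial_{-i}x}\\[2pt]
\sigma k\,w\,\widehat{\partial_ix}&(1-\lambda)^{\frac1r}\hat x
\end{bmatrix}}_r^r .$$
Since $\lambda(1-\lambda)=\nu^{-4}$, we have
$k^2\Q(\lambda,1-\lambda)=Q_r(u_i)$. This matrix is unchanged when the two
coordinates are exchanged, so Lemma \ref{lem-hessian} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eps}]
By continuity we may assume that $\norm{T_iQ_r(u_i)T_i}<1$ for all $i$. Let
$\Lambda=\norm M_{(2)\to(r)}\ge1$ be attained at $x\neq0$, and fix $i$. The
function
$$\sigma\mapsto\Lambda^2\norm{x+\sigma N_ix}_{(2)}^2-\norm{Mx+\sigma N_iMx}_{(r)}^2$$
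is non-negative and vanishes at $0$, so its derivative at $0$ is zero. Let
$v=(\norm{\partial_ix}_{(2)},\norm{\partial_{-i}x}_{(2)})$. By
\eqref{eq-partial} we have $(x|N_ix)=\abs v^2$ and
$$\norm{\partial_{\pm i}Mx}_{(r)}=z_{\pm i}\norm{M\partial_{\pm i}x}_{(r)}
\le\Lambda z_{\pm i}\norm{\partial_{\pm i}x}_{(2)} .$$
The entries of $Q_r(u_i)$ are positive, so Lemma \ref{lem-energy} applied to
$Mx$ yields
$$\Lambda^2\abs v^2\le\Lambda^2\la Q_r(u_i)T_iv,T_iv\ra .$$
This forces $v=0$, that is, $N_ix=0$. As $i$ is arbitrary, $x$ is a scalar and
$\Lambda=1$.
\end{proof}

\section{Passage to the central limit}\label{sec-CLT}

We recall the two approximation results that we need. Fix a free ultrafilter
$\U$ on $\mathbb N$.

Suppose first that $A$ is almost periodic. We may add to $H_\Real$ a
one-dimensional summand on which $U_t$ is trivial, since this changes neither
$\Gamma(\phi)$ nor the norms on $\W$. Then $\Gamma_q$ is generated by the
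generalized gaussians $g_i=\mu_i^{-1}\ell(f_i)+\mu_i\ell(f_{-i})^*$, where
$(f_{\pm i})$ is an orthonormal basis of $\Hi$ with
$Zf_{\pm i}=\pm u_if_{\pm i}$ (\cite[Section 2.2]{N06}). Consider the baby Fock
model with generators $\gamma_{i,j}$, $i\le n$, $j\le m$, where $\gamma_{i,j}$
has the parameter $\mu_i$. Let $D_m$ be its density, and put
$$s_{i,m}=m^{-1/2}\sum_{j\le m}\gamma_{i,j},\qquad s_m=(s_{i,m})_{i\le n},\qquad
g=(g_i)_{i\le n}.$$

\begin{prop}[{\cite[Lemmas 4.3 and 4.5]{LR}}]\label{prop-CLT}
The signs can be chosen so that for every $*$-polynomial $f$, every $t\ge0$ and
every $1\le p\le2$,
$$\lim_{m,\U}\big\|P^\eps_t(f(s_m))D_m^{\frac1p}\big\|_p
=\big\|P^q_t(f(g))D^{\frac1p}\big\|_p .$$
\end{prop}

The modular groups multiply $s_{i,m}$ and $g_i$ by the same scalars, so the same
statement holds for the norms $\norm\cdot_{(p)}$.

For a general bounded $A$ we use Nou's discretization \cite[Section 6]{N06},
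combined with Raynaud's theorem on ultraproducts of $L^p$ spaces \cite{Ra} as
in \cite[Remark 4.6]{LR}.

\begin{prop}\label{prop-discr}
There are almost periodic generators $A_k$ on $H_\Com$ with
$\norm{A_k-A}\to0$ whose Wick products $W_k$ and densities $D_k$ satisfy
$$\lim_{k,\U}\big\|f(W_k(h_1),\dots,W_k(h_n))D_k^{\frac1p}\big\|_p
=\big\|f(W(h_1),\dots,W(h_n))D^{\frac1p}\big\|_p$$
for all polynomials $f$, all $h_1,\dots,h_n\in H_\Com$ and $1\le p\le 2$.
\end{prop}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-mult}]
We begin with $r=2$, where the hypothesis is $T_\phi^2\le Q_p$ on $\Sigma$.
Dividing $\phi$ by the even function $\max(1,\|T_\phi Q_p^{-1/2}\|)$ does not
change it on $\Sigma$. So we may assume that $T_\phi^2\le Q_p$ on all of
$\Real$, or equivalently that $T_\phi Q_{p'}T_\phi\le1$.

Let $A$ be almost periodic. Let $M_m$ be the multiplier of section
\ref{sec-baby} that attaches $\phi(u_i)$ to $\gamma_{i,j}$ and $\phi(-u_i)$ to
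$\gamma_{i,j}^*$. By Theorem \ref{thm-eps} and duality,
$\norm{M_m}_{(p)\to(2)}\le1$.

Let $w$ be a $*$-monomial of length $d$, and let $f_w$ be the corresponding Wick
polynomial, which is $w$ plus terms of lower degree. Then
$P^q_tf_w(g)=e^{-dt}f_w(g)$ and $\Gamma(\phi)f_w(g)=z_wf_w(g)$, where $z_w$ is
the product of the numbers $\phi(\pm u_i)$ over the letters of $w$. Expand
$f_w(s_m)=a_m+b_m$, where $a_m$ is a combination of words of degree $d$ and
$b_m$ of words of smaller degree. A product of generators carrying the same
index $(i,j)$ has a component of full degree only if it is $1$, $\gamma_{i,j}$,
$\gamma_{i,j}^*$, $\gamma_{i,j}^*\gamma_{i,j}$ or $\gamma_{i,j}\gamma_{i,j}^*$.
Hence $M_ma_m=z_wa_m$. Moreover,
$$(e^2-1)\norm{b_m}_{(2)}^2\le
e^{2d}\norm{P^\eps_1f_w(s_m)}_{(2)}^2-\norm{f_w(s_m)}_{(2)}^2,$$
which tends to $0$ along $\U$ by Proposition \ref{prop-CLT}. It follows that
$\norm{(M_m-z_w)f_w(s_m)}_{(2)}\to0$. For a finite sum $f=\sum_wc_wf_w$,
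Proposition \ref{prop-CLT} now gives
$$\norm{\Gamma(\phi)f(g)}_{(2)}=\lim_{m,\U}\norm{M_mf(s_m)}_{(2)}
\le\lim_{m,\U}\norm{f(s_m)}_{(p)}=\norm{f(g)}_{(p)} .$$
This extends to $\W$, since $W(h_1\otimes\cdots\otimes h_d)$ is norm continuous
in $h_1,\dots,h_d$.

For a general $A$, apply this inequality to $W_k(\xi)$ for a fixed algebraic
tensor $\xi$. By \eqref{eq-modular}, both sides are norms of the type considered
in Proposition \ref{prop-discr}, with coefficients and vectors that converge as
$k\to\infty$ to those associated with $A$. Since
$\norm{W_k(h)}\le\mathrm{const}\cdot\norm h_{H_\Com}$ uniformly in $k$, we may
pass to the limit. This settles the case $r=2$, and the case $p=2$ follows by
duality.

Finally let $p<2<r$. The off-diagonal entries of $Q_p(u)$ are negative and those
of $T_\phi Q_rT_\phi(u)$ are positive. So exactly one convex combination of these
two matrices is diagonal. It depends continuously on $u$, and replacing $u$ by
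$-u$ exchanges its diagonal entries. It is therefore equal to $T_\psi(u)^2$ for a
continuous function $\psi>0$. By \eqref{eq-criterion},
$$T_\phi Q_rT_\phi\le T_\psi^2\le Q_p\qquad\text{on }\Sigma .$$
The two cases already treated give $\norm{\Gamma(\psi)}_{(p)\to(2)}\le1$ and
$\norm{\Gamma(\phi/\psi)}_{(2)\to(r)}\le1$, and $\Gamma(\phi)$ is the
composition of these maps.
\end{proof}

\section{1-dimensional estimate and the optimal time}\label{sec-1dim}

To avoid differentiating the norm of a Haagerup $L^p$ space, we test
$\Gamma(\phi)$ on products of $D^{1/p}$ with unitaries.

\begin{proof}[Proof of necessity in Theorem \ref{thm-mult}]
Let $0\ne u\in\Sigma$, and suppose first that $Zh=uh$ for some $h\in\Hi$ with
$\norm{W(h)}_{(2)}=1$. Put $g=W(h)$. Then $g$ and $g^*$ are orthonormal for
$(\cdot|\cdot)$, and
$$\tau_q(g^2)=0,\qquad\tau_q(g^*g)=e^{-u/2},\qquad\tau_q(gg^*)=e^{u/2}.$$
Let $k=g-g^*$ and
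$k_\pm=W(e^{\pm\frac Z{2p}}k\Om)=e^{\pm\frac u{2p}}g-e^{\mp\frac u{2p}}g^*$. For
real $a,b,\sigma$ the element
$$e^{\sigma ak}D^{\frac1p}e^{-\sigma bk}
=D^{\frac1{2p}}\,e^{\sigma ak_-}e^{-\sigma bk_+}\,D^{\frac1{2p}}$$
has norm one in $L^p$. Let $x=1+\sigma x_1+\sigma^2x_2\in\W$ be the second order
Taylor polynomial of $e^{\sigma ak_-}e^{-\sigma bk_+}$. Then
$\norm x_{(p)}=1+O(\sigma^3)$. We have $x_1=v_1g+v_2g^*$, where
$$v_1+v_2=-2(a+b)\sinh\tfrac u{2p},\qquad v_1-v_2=2(a-b)\cosh\tfrac u{2p},$$
so every $v=(v_1,v_2)\in\Real^2$ is obtained for some $a,b$. Furthermore,
\begin{align*}
-2\tau_q(x_2)&=2(a^2+b^2)\cosh\tfrac u2-4ab\cosh\big(\tfrac u2-\tfrac up\big)\\
&=2(a+b)^2\sinh\tfrac u{2p}\sinh\tfrac u{2p'}
+2(a-b)^2\cosh\tfrac u{2p}\cosh\tfrac u{2p'}=\la Q_p(u)v,v\ra .
\end{align*}
Construct $y$ in the same way from the exponent $r'$ and a vector
$v'\in\Real^2$. Then
$$(y|\Gamma(\phi)x)=1+\sigma^2\Big(\la T_\phi v,v'\ra-\tfrac12\la Q_pv,v\ra
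-\tfrac12\la Q_{r'}v',v'\ra\Big)+O(\sigma^3),$$
where the matrices are evaluated at $u$. Contractivity of $\Gamma(\phi)$ implies
that the coefficient of $\sigma^2$ is at most $0$. The choice $v'=Q_rT_\phi v$
gives \eqref{eq-criterion} at $u$.

If $u\neq0$ is not an eigenvalue, take $h$ in the spectral subspace of $Z$ for
$[u-\eta,u+\eta]$, with $\eta<|u|$, and define $x$ and $y$ by the same
exponentials. The real part of the coefficient of $\sigma^2$ is again at most
$0$. This coefficient is the integral of a fixed continuous function against the
spectral measure of $h$, so it tends to the above expression as $\eta\to0$.

It remains to treat $u=0\in\Sigma$. If $0$ is not isolated in $\Sigma$, we use
continuity. Otherwise $\ker Z$ contains a unit vector $h\in H_\Real$. Then $W(h)$
is self-adjoint and lies in the centralizer, so that
$$\norm{1+\sigma W(h)}_{(p)}=\tau_q\big(\abs{1+\sigma W(h)}^p\big)^{\frac1p}
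=1+\tfrac{p-1}2\sigma^2+O(\sigma^3).$$
Hence $\phi(0)^2(r-1)\le p-1$. As $B_p(0)=p-1$, $C_p(0)=1$ and $p\le r$, this is
\eqref{eq-criterion} at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-contr}]
Let $E(u)=\diag(e^{\omega u},e^{-\omega u})$ and
$V(u)=Q_r(u)^{1/2}E(u)Q_p(u)^{-1/2}$. By \eqref{eq-reduction} and Theorem
\ref{thm-mult}, contractivity is equivalent to
$e^t\ge\sup_{u\in\Sigma}\norm{V(u)}$. In the basis $\frac1{\sqrt2}(1,\pm1)$,
$V(u)$ is the matrix of \eqref{eq-all-theta} with $u$ in place of $\beta$. Its
norm is even in $u$ and in $\omega$. For $\omega,u\ge0$ its entries are
non-negative and non-decreasing in $u$. Indeed, $1/B_p=B_{p'}$ and
$1/C_p=C_{p'}$, and for $s\ge2$ the functions $B_s$ and $C_s$ are non-decreasing
on $[0,\infty)$, because $x\coth x$ and $x\tanh x$ are. So the supremum is
attained at $u=\beta$, which proves \eqref{eq-all-theta}.

Now let $\theta=0$. Then $E=F_rF_p^{-1}$ with
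$F_s=\diag(e^{-\frac u{2s}},e^{\frac u{2s}})$, and
$$F_sQ_s(u)F_s=\begin{bmatrix}e^{-u/2}&0\\0&e^{u/2}\end{bmatrix}
+\frac{\sinh(\frac u2-\frac us)}{\sinh\frac us}\begin{bmatrix}1&1\\1&1\end{bmatrix}.$$
Thus $F_rQ_rF_r$ and $F_pQ_pF_p$ agree on the vector $(1,-1)$, and $1$ is a
singular value of $V(u)$. The square of the other one is
$\det Q_r(u)/\det Q_p(u)\ge1$. Taking $u=\beta$ gives \eqref{eq-one-sided}.
\end{proof}

\begin{rem}\label{rem-LR}
Theorem 5.2 in the arXiv version of \cite{LR} states that
$e^{-2t}\le2\norm A^{1-2/p}(p-1)$ is necessary for
$\norm{P^q_t}_{p\to2,0}\le1$ when $p'=2n\ge4$. By \eqref{eq-one-sided} this
fails for large $\norm A$. In the argument given there, the sum
$\sum_{k<n}\mu^{4k/n-2}$ is bounded from below by $n$ times its largest term.
Without that step the argument yields the condition
$e^{-2t}\sum_{k<n}\norm A^{k/n}\le1$, which is consistent with
\eqref{eq-one-sided}.
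\end{rem}

\section{The time of boundedness}\label{sec-bdd}

In this section $|q|<1$. We write
$\abs\xi=\norm{W(\xi)}_{(2)}=\|e^{Z/4}\xi\|$, and we use the same notation for
the associated Hilbert norm on tensor products. Let $S$ be given by
$W(S\xi)=W(\xi)^*$. Then $\abs{S\xi}=\abs\xi$ and $SZ=-ZS$. We also put
$$\rho(r)=\frac\beta2\Big(\frac12-\frac1r\Big),\qquad\text{so that}\qquad
\rho(r')=-\rho(r),\quad t_0=\rho(r)-\rho(p)+\abs\omega\beta .$$

We use three known facts. First, the concatenation maps
$m_{k,l}:\Hi^{\otimes_qk}\otimes\Hi^{\otimes_ql}\to\Hi^{\otimes_q(k+l)}$ satisfy
$\norm{m_{k,l}}\le K$, with $K\geq1$ depending only on $q$ (\cite{Bo}). They
intertwine $Z\otimes1+1\otimes Z$ and $Z$, so their norms and adjoints are the
same for $\abs\cdot$ as for the Fock norm. We write $m$ and $m^*$ for the sums of
the $m_{k,l}$ and of the $m_{k,l}^*$, acting on algebraic tensors. Second, the
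Wick formula (\cite{BKS,Bo,N04}) can be written as
\begin{equation}\label{eq-wick}
W(\xi)\eta=m(1\otimes c\otimes1)(m^*\xi\otimes m^*\eta),\qquad
c(\xi'\otimes\eta')=\tau_q(W(\xi')W(\eta')).
\end{equation}
Third, the projection $\Pi_n$ onto the Wick products of length $n$ extends to a
normal map on $\Gamma_q$ whose norm grows at most polynomially in $n$
(\cite{ABW}).

The first lemma is the non-tracial form of Bo\.zejko's inequality.

\begin{lem}\label{lem-bozejko}
If $\xi$ has length $n$, then $\norm{W(\xi)}\le K^3(n+1)e^{n\beta/4}\abs\xi$.
\end{lem}

\begin{proof}
For $k+l=n$ define $X_l:\Hi^{\otimes_ql}\to\Hi^{\otimes_qk}$ by
$X_l\eta=(1\otimes c)(m_{k,l}^*\xi\otimes\eta)$. Its Hilbert-Schmidt norm for the
Fock norms is
$$\big|(e^{-Z/4}\otimes e^{Z/4})m_{k,l}^*\xi\big|\le Ke^{n\beta/4}\abs\xi .$$
By \eqref{eq-wick}, $W(\xi)$ is the sum of the $n+1$ operators
$\bigoplus_jm_{k,j}(X_l\otimes1)m_{l,j}^*$.
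\end{proof}

At $t=t_0$ we cannot afford the factor $n+1$, which counts the ways of cutting a
word in two. The next lemma shows that, with suitable weights, the value of $Z$
essentially determines the cut. Let $L_\pm=\beta N\pm Z\ge0$.

\begin{lem}\label{lem-cut}
If $\beta,a,b>0$, then $H_{a,b}=(e^{-aL_+}\otimes e^{-bL_-})m^*$ is bounded for
the norms $\abs\cdot$.
\end{lem}

\begin{proof}
Tensors of different lengths have orthogonal images, so let $\xi$ have length
$n$. Put $\sigma=\min(a,b)$. On
$\Hi^{\otimes_qk}\otimes\Hi^{\otimes_q(n-k)}$ we have the following relations
between commuting operators:
$$aL_+\otimes1+1\otimes bL_-\ge\sigma\abs{L_+\otimes1-1\otimes L_-}
=\sigma\abs{Z\otimes1+1\otimes Z+(2k-n)\beta}.$$
Therefore
$$\abs{H_{a,b}\xi}^2\le K^2\sum_{k=0}^n\big|e^{-\sigma\abs{Z+(2k-n)\beta}}\xi\big|^2
\le K^2\abs\xi^2\sup_{u\in\Real}\sum_{k\in\mathbb Z}e^{-2\sigma\abs{u+2k\beta}},$$
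and the supremum is finite.
\end{proof}

\begin{prop}\label{prop-endpoint}
If $0<\beta<\infty$ and $2\le r<\infty$, then
$\|P^q_{\rho(r)}\|_{(2)\to(r)}<\infty$.
\end{prop}

\begin{proof}
Put $j_r(\xi)=D^{\frac1{2r}}W(e^{-\rho(r)N}\xi)D^{\frac1{2r}}$. We must show that
$j_r$ is bounded from $\abs\cdot$ to $L^r$. This is trivial for $r=2$. Let
$r\ge4$, $a=\frac1{4r}$ and $b=\frac14-\frac1{2r}$. By \eqref{eq-modular},
$j_r(\xi)j_r(\eta)=j_{r/2}(\zeta)$, where
$$\zeta=e^{\rho(r/2)N}\,W\big(e^{-\rho(r)N-\frac Z{2r}}\xi\big)\,
e^{-\rho(r)N+\frac Z{2r}}\eta .$$
We expand this with \eqref{eq-wick}. Note that
$c=c_0\circ(e^{Z/4}\otimes e^{-Z/4})$, where
$c_0(\xi'\otimes\eta')=(W(S\xi')|W(\eta'))$. Since $\rho(r)=b\beta$, the
contracted parts of $\xi$ and $\eta$ carry the weights $e^{-bL_-}$ and
$e^{-bL_+}$, respectively. Since $\rho(r)-\rho(r/2)=2a\beta$, their remaining
parts carry the weights $e^{-2aL_+}$ and $e^{-2aL_-}$. In other words,
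$$\zeta=H_{a,a}^*(1\otimes c_0\otimes1)(H_{a,b}\xi\otimes H_{b,a}\eta).$$
As $S$ is anti-unitary for $\abs\cdot$, applying $1\otimes c_0\otimes1$ amounts
to multiplying two Hilbert-Schmidt operators. Lemma \ref{lem-cut} thus gives
$\abs\zeta\le C\abs\xi\abs\eta$, with $C$ depending only on $q$, $\beta$ and $r$.
Consequently
$$\norm{j_r(\xi)}_r^2=\norm{j_r(S\xi)j_r(\xi)}_{r/2}\le C\norm{j_{r/2}}\abs\xi^2 .$$
By induction the proposition holds when $r$ is a power of $2$.

For other values of $r$, choose a power of two $R>r$ and interpolate between
$\norm\cdot_{(2)}$ and $\norm\cdot_{(R)}$ along the function
$z\mapsto W(e^{-z\rho(R)N}\xi)$. The result follows because $e^{isN}$ preserves
$\abs\cdot$ and $\rho(r)$ is affine in $1/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
Assume first that $A$ is bounded, and let $\phi$ be as in \eqref{eq-reduction}.

\emph{The case $t>t_0$.} By Lemma \ref{lem-bozejko} and duality, the norms
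$\norm{\Pi_n}_{(2)\to(\infty)}$ and $\norm{\Pi_n}_{(1)\to(2)}$ are at most
$K^3(n+1)e^{n\beta/4}$. The change of embedding inserts between these two maps the
operator $e^{(\frac12-\theta)Z}$ on tensors of length $n$. Hence
$$\norm{\Pi_n}_{1\to\infty,\theta}\le K^6(n+1)^2e^{n\beta\max(\theta,1-\theta)} .$$
On the other hand, $\norm{\Pi_n}_{s\to s,\theta}$ does not depend on $\theta$. It
grows at most polynomially for $s=\infty$, hence for $s=1$ by duality and for all
$s$ by interpolation. We can write
$(\frac1p,\frac1r)=\delta(1,0)+(1-\delta)(\frac1s,\frac1s)$ with
$\delta=\frac1p-\frac1r$ and $1\le s\le\infty$. Interpolating once more, we see
that $e^{-nt_0}\norm{\Pi_n}_{p\to r,\theta}$ grows at most polynomially. So
$P^q_t=\sum_ne^{-nt}\Pi_n$ is bounded.

\emph{The case $t=t_0$.} Under the stated assumptions, write
$\Gamma(\phi)=P^q_{\rho(r)}\Gamma(\psi)P^q_{\rho(p')}$ with
$\psi(u)=e^{\omega u-\abs\omega\beta}$. As $\psi\le1$ on $\Sigma$, the middle
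factor is a contraction for $\norm\cdot_{(2)}$. The other two factors are bounded
by Proposition \ref{prop-endpoint} and duality.

\emph{The case $t<t_0$.} Choose $u=\pm\beta$ with $\omega u=\abs\omega\beta$, and
let $\eta>0$. Take $h\neq0$ in the spectral subspace of $Z|_\Hi$ for
$[u-\eta,u+\eta]$, and put $\xi=h^{\otimes n}\neq0$. H\"older's inequality gives
$$\norm{W(\xi)}_{(1)}\le\min\big(\|W(\xi)D^{\frac12}\|_2,\|D^{\frac12}W(\xi)\|_2\big)
=\min_\pm\big|e^{\pm Z/4}\xi\big|\le e^{-n(\beta-\eta)/4}\abs\xi .$$
Interpolating between this bound and Lemma \ref{lem-bozejko}, we obtain
$$\norm{W(\xi)}_{(s)}\le K^3(n+1)e^{n(\rho(s)+\eta)}\abs\xi,\qquad1\le s\le\infty .$$
The same estimate holds for $\xi'=(\phi(Z)h)^{\otimes n}$, and
$\abs{\xi'}\ge e^{n(\abs\omega\beta-t-\eta)}\abs\xi$. Using
$\abs{\xi'}^2\le\norm{W(\xi')}_{(r)}\norm{W(\xi')}_{(r')}$, we conclude that
$$\frac{\norm{\Gamma(\phi)W(\xi)}_{(r)}}{\norm{W(\xi)}_{(p)}}
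\ge\frac{e^{n(t_0-t-3\eta)}}{K^6(n+1)^2}.$$
For small $\eta$ this tends to infinity with $n$.

Finally let $A$ be unbounded. The spectral subspaces of $\log A$ for the
intervals $[-R,R]$ generate $q$-Araki-Woods subalgebras that are invariant under
$P^q_t$ and under the modular group, so their $L^p$ spaces embed isometrically.
Their generators are bounded, with norms tending to infinity. The previous case
then shows that $\norm{P^q_t}_{p\to r,\theta}=\infty$ for every $t$.
\end{proof}

\end{document}
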